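\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,stmaryrd}
\usepackage[margin=27mm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}

\renewcommand{\labelenumi}{(\roman{enumi})}
\newcommand{\db}[1]{\llbracket #1\rrbracket}
\newcommand{\mc}{\mathcal}
\newcommand{\mk}{\mathfrak}
\newcommand{\wt}{\widetilde}
\newcommand{\wh}{\widehat}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\nss}{\mathrm{Y}}
\newcommand{\ab}{\mathrm{Z}}
\newcommand{\cu}{\mathrm{C}}
\newcommand{\Ad}{\mathrm{Ad}}
\newcommand{\oG}{\overline{\Gamma}}

\begin{document}

\title[The Host--Kra--Ziegler theorem beyond finitely generated groups]{The Host--Kra--Ziegler theorem\\ beyond finitely generated abelian groups}
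\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We answer negatively the question of whether the Host--Kra--Ziegler structure theorem extends to all countable abelian groups, with homogeneous spaces of nilpotent Polish groups in place of nilmanifolds: every Pr\"ufer group has an ergodic system of order 3 that is not even a factor of an inverse limit of ergodic systems of this kind. For a torsion-free group, we prove that the theorem holds if and only if the group is finitely generated, and that it holds up to factors, with locally compact nilpotent groups, if and only if the group has finite rank. We also classify the ergodic $\Q^d$-systems of order $k$, for every $k$, in terms of adelic nilmanifolds.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background}\hfill\\
Let $\Gamma$ be a countable abelian group. A \emph{$\Gamma$-system} is a measure-preserving action $(T^\gamma)_{\gamma\in\Gamma}$ on a standard probability space $(X,\mu)$. Multiple ergodic averages on such a system are controlled by the seminorms of Host and Kra \cite{HK}, the ergodic counterparts of the Gowers norms.

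\begin{defn}
On an ergodic $\Gamma$-system $X$, the \emph{Host--Kra seminorms} of $f\in L^\infty(\mu)$ are defined by $\|f\|_{U^1}=|\int f\,d\mu|$ and $\|f\|_{U^{k+1}}^{2^{k+1}}=\lim_n\mathbb{E}_{\gamma\in\Phi_n}\|\overline f\cdot f\circ T^\gamma\|_{U^k}^{2^k}$, where $(\Phi_n)$ is a F\o lner sequence. The system is \emph{of order $k$} if $\|\cdot\|_{U^{k+1}}$ is a norm.
\end{defn}

\noindent The structure theorem of Host--Kra \cite{HK} and Ziegler \cite{Z} states that ergodic $\Z$-systems of order $k$ are inverse limits of $k$-step nilsystems. The same holds for every finitely generated $\Gamma$ \cite{Gr,CS1}. For other groups, Lie groups are too small a class already when $k=2$, and the following notion is used instead.

\begin{defn}\label{def:transl}
A \emph{translational $\Gamma$-system} is a compact space $G/\Lambda$, where $G$ is a nilpotent Polish group and $\Lambda$ is a closed subgroup, together with a $G$-invariant Borel probability measure and the action given by a homomorphism $\phi:\Gamma\to G$. We call it \emph{$k$-step} if $G$ has nilpotency class at most $k$, and \emph{locally compact} if $G$ is locally compact.\footnote{Some authors also require $\Lambda$ to be discrete, or compatible with a filtration on $G$. Our negative results hold a fortiori for these narrower definitions.}
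\end{defn}

\noindent There are three natural forms that a structure theorem for $\Gamma$ can take in these terms. They assert that, for every $k$, every ergodic $\Gamma$-system of order $k$ is
\begin{itemize}
\item[(P1)] an inverse limit of ergodic $k$-step translational systems;
\item[(P2)] a factor of an inverse limit of ergodic locally compact $k$-step translational systems;
\item[(P3)] a factor of an inverse limit of ergodic $k$-step translational systems.
\end{itemize}

For $k\le2$ all three assertions hold for every $\Gamma$, by a theorem of Jamneshan, Shalom and Tao \cite{JST1}, which followed a double coset representation of Shalom \cite{Sh2}. The problem of obtaining such representations for $k\geq 3$ is raised in \cite[\S1]{JST2}, and it is the subject of this paper.

Progress so far has been in the positive direction. Following the work of Bergelson, Tao and Ziegler on $\mathbb{F}_p^\omega$ \cite{BTZ}, property (P3) was proved for groups of bounded exponent in \cite{JST3}. Shalom \cite{Sh1} treated direct sums of groups of prime order, allowing an extension of the acting group. Ackelsberg \cite{Ack} described the $\Q$-systems that are generated by polynomial phases. Candela, Gonz\'alez-S\'anchez and Szegedy \cite{CGSSvia} showed that minimal systems of finite order for $\Z^\omega=\bigoplus_{n\ge1}\Z$ are factors of inverse limits of polynomial orbit systems. Most recently, Ackelsberg, Jamneshan and Shalom \cite{AJS} embedded the latter as orbit closures in translational systems and deduced unique ergodicity. They record that a structure theorem for general $\Gamma$ remains open.

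The analogous problem for Gowers norms on finite abelian groups, the Jamneshan--Tao conjecture, has a positive answer. It was proved for groups of bounded rank in \cite{CGSS}, and then in general in \cite{CGSSemb}.

\subsection{Main results}\hfill\\
The \emph{rank} of $\Gamma$ will mean $\dim_\Q(\Gamma\otimes\Q)$, so that the torsion-free groups of finite rank are the subgroups of the groups $\Q^d$. Our first result is a structure theorem for these groups. We write $\A=\R\times\A_f$ for the ring of adeles of $\Q$.

\begin{defn}\label{def:adelic}
A \emph{$k$-step adelic nilsystem} is a translational system $G/\Lambda$ with $G=H(\A)L(\Q)$ and $\Lambda=L(\Q)$, where $L$ is a unipotent algebraic group over $\Q$ of class at most $k$, and $H$ is a normal $\Q$-subgroup of $L$.
\end{defn}

\noindent Here $G$ is a closed subgroup of $L(\A)$, the group $\Lambda$ is a lattice in $G$, and $G/\Lambda\cong H(\A)/H(\Q)$.

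\begin{theorem}\label{thm:pos}
Let $k\geq1$ and let $\Gamma$ be a torsion-free abelian group of finite rank.
\begin{enumerate}
\item Every ergodic $\Gamma$-system of order $k$ is a factor of an inverse limit of ergodic locally compact $k$-step translational systems.
\item An ergodic $\Q^d$-system is of order $k$ if and only if it is an inverse limit of systems $K\backslash G/\Lambda$, where $G/\Lambda$ is an ergodic $k$-step adelic nilsystem and $K$ is a profinite subgroup of $G$ commuting with $\phi(\Q^d)$.
\end{enumerate}
\end{theorem}

\noindent Our second result shows that the passage to factors, the finiteness of the rank and some restriction on torsion are all necessary. The failure occurs at order 3, the first order not covered by \cite{JST1}.

\begin{theorem}\label{thm:neg}
Let $\Gamma$ be a countable abelian group.
\begin{enumerate}
\item If $m\Gamma$ is not finitely generated for any $m\geq1$, then some ergodic $\Gamma$-system of order $3$ is not an inverse limit of translational systems.
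\item If $\Gamma$ has infinite rank, then some ergodic $\Gamma$-system of order $3$ is not a factor of an inverse limit of ergodic locally compact translational systems.
\item If for some prime $p$ the group $\Gamma$ has elements of order $p^n$ for all $n$, then some ergodic $\Gamma$-system of order $3$ is not a factor of an inverse limit of ergodic translational systems.
\end{enumerate}
In each case, no bound is assumed on the steps of the translational systems.
\end{theorem}

\noindent Thus (P1) fails for $\Q$, (P2) fails for $\Z^\omega$, and (P3) fails for the Pr\"ufer groups $\Z[1/p]/\Z$. Combining the two theorems with the known results for finitely generated groups and for bounded exponent gives the following characterizations.

\begin{corollary}
A countable torsion-free abelian group satisfies \textup{(P1)} if and only if it is finitely generated, and satisfies \textup{(P2)} if and only if it has finite rank. A countable abelian $p$-group satisfies \textup{(P3)} if and only if it has bounded exponent.
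\end{corollary}

\noindent We do not decide each property for every group (for instance, (P3) for $\Z^\omega$ or $\bigoplus_p\Z/p\Z$). Nor do we address double coset representations for general $\Gamma$.

The proof of Theorem \ref{thm:pos} transfers to dynamics the two-step strategy of Candela, Gonz\'alez-S\'anchez and Szegedy \cite{CGSS}. First, their count of connected components of cube sets reduces the problem to polynomial orbits on connected nilmanifolds. Second, they extend such an orbit to a larger group by linearizing it in a semidirect product and taking roots, following \cite[Proposition C.2]{GTZ} and \cite[Ch.~14]{HKbook}. Only boundedly many roots are needed in \cite{CGSS}. We need infinitely many, and the choices involved accumulate to a profinite group, which brings in the adeles. We then add a third step, showing that the resulting orbit closures are homogeneous.

The same profinite group is behind Theorem \ref{thm:neg}. Our examples are bundles over a circle, and going around the circle acts non-trivially on the choices of roots. For parts (i) and (iii), we show that a transitive group of homeomorphisms is incompatible with this monodromy. Precedents for this phenomenon are Rudolph's system of order 2 that is not translational \cite{Rud}, and the relation between homogeneity and normal coverings for weak solenoids \cite{FO}. Rudolph's system is still an inverse limit of nilsystems. Our examples have a rigidity property (Lemma \ref{lem:stage}) that rules out any such approximation.

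Section \ref{sec:prelims} collects preliminaries. Sections \ref{sec:quasi} and \ref{sec:extend} contain the three steps above, and Section \ref{sec:pos} combines them. The examples are built in Section \ref{sec:examples}, and Theorem \ref{thm:neg} is proved in Section \ref{sec:neg}.

\section{Background on nilspaces and systems of finite order}\label{sec:prelims}

\noindent We write $\db n=\{0,1\}^n$ and $|\omega|=\sum_i\omega_i$ for $\omega\in\db n$. On $\T=\R/\Z$ we write $\|x\|$ for the distance to $0$, and $e(x)=\exp(2\pi ix)$. For a map $q$ between abelian groups, $\partial_tq=q(\cdot+t)-q$, and $q$ is \emph{polynomial of degree at most $j$} if all its $(j+1)$-fold derivatives vanish.

We use the language of nilspaces \cite{ACS} as presented in \cite{C1,C2}. A $k$-step compact nilspace $\nss$ has cube sets $\cu^n(\nss)$, canonical factors $\nss_i$, and compact abelian structure groups $\ab_i(\nss)$ for $i\le k$. It is \emph{compact of finite rank} (\textsc{cfr}) if these are Lie groups, and \emph{toral} if they are tori. An abelian group is viewed as a nilspace with cubes $(\gamma_0+\omega\cdot\boldsymbol\gamma)_{\omega}$. We need three standard facts.
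\begin{itemize}
\item[(N1)] Every $k$-step compact nilspace is an inverse limit of $k$-step \textsc{cfr} nilspaces. The limit maps are fibrations, and fibrations are surjective on cubes \cite[Theorem 2.7.3]{C2}.
\item[(N2)] A $k$-step toral nilspace is a filtered nilmanifold of degree $k$ whose filtration groups are connected and simply connected \cite[Theorem 2.9.17, Remark 2.9.19]{C2}.
\item[(N3)] For $a$ in a group $G$, let $a^{[\omega]}\in G^{\db n}$ equal $a$ at the vertices $\omega'\geq\omega$ and $1$ elsewhere. Order the vertices by increasing weight. Each $g\in G^{\db n}$ is uniquely an ordered product $\prod_\omega a_\omega^{[\omega]}$, and $a_\omega$ is a fixed word in the values $g(\omega')$, $\omega'\le\omega$. For a filtration $G_\bullet$, the map $g$ lies in the Host--Kra group $\cu^n(G_\bullet)$ if and only if $a_\omega\in G_{|\omega|}$ for all $\omega$ \cite[Lemma 2.2.5]{C1}.
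\end{itemize}

\begin{defn}
Let $\Gamma$ act by homeomorphisms on a compact metric space $X$. Let $Q^n(X)$ be the closure of $\{(T^{\omega\cdot\boldsymbol\gamma}x)_{\omega\in\db n}:x\in X,\ \boldsymbol\gamma\in\Gamma^n\}$. We say that $X$ has \emph{topological order $k$} if $(x,\ldots,x,x')\in Q^{k+1}(X)$ implies $x=x'$, where $x'$ is the value at $1^{k+1}$.
\end{defn}

\noindent We do not assume minimality here. The property passes to subsystems and to countable products, it is preserved on composing the action with a homomorphism $\Gamma'\to\Gamma$, and order $k$ implies order $k+1$.

\begin{theorem}\label{thm:known}
Let $\Gamma$ be a countable abelian group.
\begin{enumerate}
\item Every ergodic $\Gamma$-system of order $k$ is isomorphic to a minimal system of topological order $k$ with an invariant measure \textup{\cite[Theorem 5.11]{CS1}}.
\item A minimal system of topological order $k$ is uniquely ergodic, and is of order $k$ with its invariant measure \textup{\cite[Theorem D and \S2.4]{AJS}}.
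\item A minimal system $X$ of topological order $k$, with the cube sets $Q^n(X)$, is a $k$-step compact nilspace \textup{\cite[Theorem 7.14]{GGY}}.
\end{enumerate}
\end{theorem}

\noindent We also use the following classical facts on distal systems \cite{Aus}. A system is distal if and only if the identity is the only idempotent in its enveloping semigroup. Orbit closures in a distal system are minimal, and factors of a distal system are distal. Factor maps between minimal distal systems are open.

\begin{lemma}\label{lem:basic}
Let $X$ be a $\Gamma$-system of finite topological order.
\begin{enumerate}
\item $X$ is distal.
\item If $X$ is minimal and $Y$ is an inverse limit of minimal systems of finite topological order, then every measurable factor map $Y\to X$ agrees almost everywhere with a continuous one.
\item If $\lambda$ is a continuous map from $X$ to a finite set, then there is $M\geq1$ such that $\lambda(T^{M\gamma}x)=\lambda(x)$ for all $\gamma\in\Gamma$ and $x\in X$.
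\end{enumerate}
\end{lemma}

\begin{proof}
Let $X$ have topological order $k$.

(i) Applying $T^\gamma$ to the coordinates on a face $\{\omega_i=0\}$ preserves $Q^{k+1}(X)$. Hence so does applying any element $u$ of the enveloping semigroup. If $u$ is idempotent, doing this to a constant cube for each $i$ in turn gives $(ux,\ldots,ux,x)\in Q^{k+1}(X)$. So $u$ is the identity.

(ii) Let $\rho$ be the graph joining on $Y\times X$ and let $W$ be its support. As $\rho$ is ergodic, $W$ has a dense orbit, so it is minimal by (i). It is therefore an inverse limit of minimal systems of finite topological order, and is uniquely ergodic. Suppose that $w,w'\in W$ lie over the same point of $Y$, and take an invariant measure on the orbit closure of $(w,w')$. Both of its marginals equal $\rho$, which is carried by a graph, so this measure is carried by the diagonal. Thus $w,w'$ are proximal, hence equal. So $W$ is the graph of a continuous map.

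(iii) Let $S\subset X^\Z$ be the closure of the set of all sequences $(T^{n\gamma}x)_{n\in\Z}$. Each element of $S$ maps cubes in $\Z$ to cubes in $X$. Hence the shift on $S$ has topological order $k$, and is distal. Applying $\lambda$ to each coordinate gives a distal subshift. An infinite subshift contains two distinct points that agree on a half-line, so this subshift is finite. Let $M$ be a common period of its points.
\end{proof}

\noindent The next lemma allows us to use Definition \ref{def:transl} with no further assumption on $\Lambda$. Its second part is standard.

\begin{lemma}\label{lem:translorder}
Let $G$ be a nilpotent Polish group, let $\Lambda$ be a closed cocompact subgroup, and let $\Gamma$ act on $G/\Lambda$ through a homomorphism to $G$.
\begin{enumerate}
\item $G/\Lambda$ has finite topological order. In particular, ergodic translational systems are minimal.
\item If $G$ has a filtration of degree $k$ by closed subgroups $G_i$ with each $G_i/(G_i\cap\Lambda)$ compact, then $G/\Lambda$ has topological order $k$.
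\end{enumerate}
\end{lemma}

\begin{proof}
The map $G\to G/\Lambda$ is open, so
\begin{equation}\label{eq:micro}
\text{if } y_n\to y \text{ in } G/\Lambda, \text{ then } y_n=\varepsilon_ny \text{ for some } \varepsilon_n\to1 \text{ in } G.
\end{equation}

(i) Let $G$ have class $c\geq1$ and lower central series $(G_j)$, and put $m=c^c+1$. For $H\le G$ and $D\geq1$, let $C_D(H)\le H^{\db m}$ be generated by the elements $a^{[\omega]}$ with $a\in H$ and $|\omega|\le D$. The group $C_D(G)$ lies in the Host--Kra group of the filtration $(G_{\lceil i/D\rceil})_i$, which has degree at most $cD$. By (N3),
\begin{equation}\label{eq:degree}
C_D(G)\cap H^{\db m}\subset C_{cD}(H).
\end{equation}

Suppose that $(y,\ldots,y,y')\in Q^m(G/\Lambda)$. After conjugating $\Lambda$ we may assume that $y=\Lambda$. Put $H_j=G_j\Lambda$, so that $[H_j,H_j]\subset H_{j+1}$ and $H_{c+1}=\Lambda$. We claim that for each $j\le c+1$ there are $g_n\in C_{c^{j-1}}(H_j)$ with $(g_n(\omega)\Lambda)_\omega\to(y,\ldots,y,y')$. The case $j=c+1$ gives $y'=y$, as required.

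For $j=1$ the claim follows from the definition of $Q^m$. Assume it for some $j\le c$, and put $D=c^{j-1}<m$. For $|\omega|\le D$, use \eqref{eq:micro} to choose $\varepsilon_n(\omega)\to1$ with $\varepsilon_n(\omega)\Lambda=g_n(\omega)\Lambda$. These elements lie in $H_j$. By (N3) they extend to $\varepsilon_n\in C_D(H_j)$ with $\varepsilon_n\to1$. The image of $\varepsilon_n^{-1}g_n$ in the abelian group $H_j/H_{j+1}$ is a polynomial in $\omega$ of degree at most $D$. It vanishes for $|\omega|\le D$, hence everywhere. By \eqref{eq:degree} we get $\varepsilon_n^{-1}g_n\in C_{cD}(H_{j+1})$, which proves the claim for $j+1$.

Finally, a $G$-invariant measure has full support. If it is ergodic then there is a dense orbit, and distality gives minimality.

(ii) Take $g_n\in\cu^{k+1}(G_\bullet)$ with $(g_n(\omega)\Lambda)_\omega\to(\Lambda,\ldots,\Lambda,y')$. Suppose that $|\omega|\le k$ and that $g_n=1$ at all vertices preceding $\omega$. Then $g_n(\omega)\in G_{|\omega|}$. By compactness $G_{|\omega|}/(G_{|\omega|}\cap\Lambda)$ embeds in $G/\Lambda$, so $g_n(\omega)=\varepsilon_n\lambda_n$ with $\varepsilon_n\to1$ in $G_{|\omega|}$ and $\lambda_n\in G_{|\omega|}\cap\Lambda$. Replacing $g_n$ by $(\varepsilon_n^{-1})^{[\omega]}g_n(\lambda_n^{-1})^{[\omega]}$ makes $g_n(\omega)=1$ and keeps the limit. After treating all these vertices we have $g_n(1^{k+1})\in G_{k+1}=\{1\}$.
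\end{proof}

\section{Quasitoral nilspaces and groups of finite rank}\label{sec:quasi}

\noindent In \cite{CGSS} it is shown that a \textsc{cfr} nilspace receiving a sufficiently equidistributed morphism from a finite group with few generators is \emph{quasitoral}, and hence a finite disjoint union of toral nilspaces. In this section we adapt that argument to subgroups of $\Q^d$. We say that a morphism $g:\Gamma\to\nss$ \emph{has dense cubes} if $g\circ\cu^n(\Gamma)$ is dense in $\cu^n(\nss)$ for all $n$.

\begin{proposition}\label{prop:quasi}
Let $\Gamma\le\Q^d$, let $\nss$ be a $k$-step \textsc{cfr} nilspace, and let $g:\Gamma\to\nss$ be a morphism with dense cubes. Then there is a finite-index subgroup $\Gamma_0\le\Gamma$ such that $\nss$ is a disjoint union of open toral subnilspaces indexed by $\Gamma/\Gamma_0$, and $g$ maps each coset into the corresponding subnilspace.
\end{proposition}

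We deduce this from the following two estimates.\footnote{The second is stated in \cite{CGSS} for coset nilspaces. This hypothesis is automatic by \cite[Theorem 6.2]{CS2}.}

\begin{lemma}[{\cite[Proposition 3.6 and Lemma 3.9]{CGSS}}]\label{lem:count}
Let $\nss$ be a $j$-step \textsc{cfr} nilspace such that $\nss_{j-1}$ is toral and $\ab=\ab_j(\nss)$ is finite. Then $\cu^n(\nss)$ has at least $|\ab|^{\binom nj}$ connected components. For any morphism $f:\Z^r\to\nss$ with $r\le d$, the set $f\circ\cu^n(\Z^r)$ meets at most $(|\ab|\,j!)^{d(n+1)}$ of them.
\end{lemma}

\begin{proof}[Proof of Proposition \ref{prop:quasi}]
Write $\nss_1\cong\T^a\times F$ with $F$ finite. The composition of $g$ with the projection $\nss\to F$ is a surjective affine homomorphism. Let $\Gamma_0$ be the kernel of its linear part. Each fibre $\nss'$ of $\nss\to F$ is an open \textsc{cfr} subnilspace with first structure group $\T^a$ \cite[Lemma 3.1]{CGSS}, and $g^{-1}(\nss')$ is a coset $t+\Gamma_0$. As $\cu^n(\nss')$ is open in $\cu^n(\nss)$, the morphism $g(t+\cdot):\Gamma_0\to\nss'$ has dense cubes. It therefore suffices to show that $\nss$ is toral when $\nss_1$ is connected.

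If it is not, let $j\geq2$ be least such that $\ab_j(\nss)$ is disconnected. Replace $\nss$ by the quotient of $\nss_j$ by the identity component of $\ab_j(\nss)$. The quotient map is a fibration, so $g$ still has dense cubes. Now Lemma \ref{lem:count} applies with $|\ab|\geq2$.

The group $\Gamma$ is an increasing union of free abelian groups of rank at most $d$. Hence $g\circ\cu^n(\Gamma)$ meets at most $(|\ab|\,j!)^{d(n+1)}$ components. Their union is closed, so it is all of $\cu^n(\nss)$. Thus $|\ab|^{\binom nj}\le(|\ab|\,j!)^{d(n+1)}$, which is false for large $n$.
\end{proof}

\section{Extending polynomial orbits over the adeles}\label{sec:extend}

\noindent In this section we realize morphisms into toral nilspaces as linear orbits on adelic nilmanifolds, and then describe the closures of these orbits.

We use the following standard facts about a unipotent $\Q$-group $N$ (see \cite{PR,Rag}). The subgroup $N(\Q)$ is discrete and cocompact in $N(\A)$. For every compact open subgroup $U\le N(\A_f)$ we have $N(\A)=U\,N(\R)\,N(\Q)$. If $\Delta\subset N(\Q)$ is a lattice in $N(\R)$, then its closure $K_0$ in $N(\A_f)$ is compact and open, and
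\begin{equation}\label{eq:level}
N(\R)/\Delta\cong K_0\backslash N(\A)/N(\Q).
\end{equation}
For the additive group this gives a homomorphism $\psi:\A\to\T$ with kernel $\Q+\wh\Z$. We write $o$ for the identity coset in any of these quotients.

Let $\nss$ be a $k$-step toral nilspace. By (N2) and Mal'cev's theory we can write $\nss$ as in \eqref{eq:level}, with the filtration given by rational subalgebras $\mk n=\mk n_0=\mk n_1\supset\cdots\supset\mk n_{k+1}=0$ of the Lie algebra of $N$. Put
\[
\mk p^i=\sum_{j\geq0}\mk n_{i+j}\otimes\Q[x_1,\ldots,x_d]_{\le j}\qquad(i\geq0).
\]
Then $[\mk p^i,\mk p^{i'}]\subset\mk p^{i+i'}$, partial derivatives map $\mk p^i$ into $\mk p^{i+1}$, and $\mk p^{k+1}=0$. Let $P=\exp\mk p^0$, a unipotent $\Q$-group of polynomial maps into $N$. Define
\[
\wh L=P\rtimes\mathbb G_a^d,\qquad L=\exp(\mk p^1)\rtimes\mathbb G_a^d,
\]
where $t\in\mathbb G_a^d$ corresponds to an element $\sigma_t$ with $\sigma_tg\sigma_t^{-1}=g(\cdot+t)$. This is a rational form of the construction in \cite[Proposition 4.6]{CGSS}. The relations above show that $L$ is normal in $\wh L$ and has class at most $k$. It also contains the constant maps.

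We view $P(\A)/P(\Q)$ and $L(\A)/L(\Q)$ as compact subsets of $\wh L(\A)/\wh L(\Q)$. For $t\in\Q^d$, the element $\sigma_t$ preserves $P(\A)/P(\Q)$ and acts on it as the shift. The map
\[
E:P(\A)/P(\Q)\to\nss^{\Q^d},\qquad E(gP(\Q))(t)=K_0\,g(t)\,N(\Q),
\]
is continuous and satisfies $E(\sigma_tz)=E(z)(\cdot+t)$.

\begin{lemma}\label{lem:E}
Let $\Gamma_0$ be a subgroup of $\Q^d$ of rank $d$.
\begin{enumerate}
\item Every morphism $f:\Gamma_0\to\nss$ is the restriction of $E(z)$ for some $z$.
\item $E(z)=E(z')$ if and only if $z'\in K_0z$, where $K_0$ is viewed as a group of constant maps.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Write $\Gamma_0$ as an increasing union of subgroups $\Gamma^{(n)}\cong\Z^d$. The restriction of $f$ to $\Gamma^{(n)}$ lifts to a polynomial map into $N(\R)$.\footnote{By induction on $k$: lift $f$ modulo the last filtration group $N_k(\R)$, and lift the Taylor coefficients of this polynomial to $N(\R)$. The remaining error is a polynomial map of degree at most $k$ into the torus $N_k(\R)/(\Delta\cap N_k(\R))$, and its Taylor coefficients lift as well.} By its Taylor expansion, this lift is the restriction of some $g_n\in P(\R)$. So $E(g_nP(\Q))$ agrees with $f$ on $\Gamma^{(n)}$. Take $z$ to be a limit point of the sequence $g_nP(\Q)$.

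(ii) The backward implication is clear. For the other one, let $U_n$ be the group of $u\in P(\A_f)$ such that $u(t)\in K_0$ for all $t\in\frac1{n!}\Z^d$. It is open because $\frac1{n!}\Z^d$ is relatively compact in $\A_f^d$. It is compact because the coefficients of $\log u$ are linear combinations of finitely many of its values.

Write $z=ugP(\Q)$ and $z'=u'g'P(\Q)$ with $u,u'\in U_n$ and $g,g'\in P(\R)$. If $E(z)=E(z')$, then $s=g^{-1}g'$ takes values in $\Delta$ on $\frac1{n!}\Z^d$. So $s$ has rational coefficients, and its image $s_f$ in $P(\A_f)$ lies in $U_n$. Since $g'P(\Q)=s_f^{-1}gP(\Q)$, we get $z'\in U_nz$. By compactness $z'\in(\bigcap_nU_n)z$. A polynomial over $\Q_p$ that is bounded on $\Q^d$ is constant, so $\bigcap_nU_n=K_0$.
\end{proof}

\begin{corollary}\label{cor:linear}
Let $f:\Gamma_0\to\nss$ be as in Lemma \ref{lem:E}. Then there are a homomorphism $\phi:\Q^d\to L(\A)$ and a continuous map $\Psi$ from $\overline{\phi(\Q^d)o}\subset L(\A)/L(\Q)$ to $\nss$ such that $\Psi(\phi(t)o)=f(t)$ for all $t\in\Gamma_0$.
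\end{corollary}

\begin{proof}
Choose $g\in P(\A)$ such that $E(gP(\Q))$ extends $f$, and put
\begin{equation}\label{eq:phi}
\phi(t)=g^{-1}\sigma_tg,\qquad \Psi(w)=E(gw)(0).
\end{equation}
Since $L$ is normal, $\phi(t)\in L(\A)$. The point $g\phi(t)o=\sigma_tgo$ lies in the closed set $P(\A)/P(\Q)$. So $\Psi$ is defined on the orbit closure and has the required values.
\end{proof}

\noindent We turn to orbit closures. Let $\Gamma\le\Q^d$ have rank $d$. Each group $\Gamma/m\Gamma$ is finite, so $\oG=\varprojlim_m\Gamma/m\Gamma$ is profinite. We use the same letter for an element of $\Gamma$ and for its image in $\oG$.

\begin{proposition}\label{prop:orbit}
Let $L$ be any unipotent $\Q$-group of class at most $k$, and let $\phi:\Gamma\to L(\A)$ be a homomorphism. Let $W$ be the orbit closure of $(0,o)$ in $\oG\times L(\A)/L(\Q)$ under the action $(s,x)\mapsto(s+\gamma,\phi(\gamma)x)$. Then $W$ is an ergodic locally compact $k$-step translational system.

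If $\Gamma=\Q^d$, so that $\oG$ is trivial, then $W=H(\A)o$ and $\phi(\Gamma)\subset H(\A)N_H(\Q)$ for some $\Q$-subgroup $H$, where $N_H$ is the normalizer of $H$ in $L$.
\end{proposition}

\noindent The transitive group will be built from bounded polynomials. Let $R_j$ be the group of $b\in\A[x_1,\ldots,x_d]$ of degree at most $j$ such that $b(\Gamma)$ is relatively compact in $\A$. The real component of such a $b$ is constant, and some integer multiple of its finite component maps $\Gamma$ into $\wh\Z$.

If $b(\Gamma)\subset\wh\Z$, then Taylor's formula shows that $b$ is $(m\,j!\,\Gamma)$-periodic modulo $m\wh\Z$. Hence $R_j$ is a closed subgroup of the group $C(\oG,\A)$ of continuous maps. By the Arzel\`a--Ascoli theorem its $\wh\Z$-valued elements form a compact group, so $R_j$ is locally compact and second countable. We have $R_iR_j\subset R_{i+j}$, and $b(\cdot+s)-b\in R_{j-1}$ for $b\in R_j$ and $s\in\oG$.

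Let $\mk l=\mk l_0=\mk l_1\supset\mk l_2\supset\cdots$ be the lower central series of the Lie algebra of $L$, and put
\[
B^i=\exp\Big(\sum_{j\geq0}\mk l_{i+j}\otimes R_j\Big)\le C(\oG,L(\A)).
\]
These groups are locally compact. They satisfy $[B^i,B^{i'}]\subset B^{i+i'}$ and $B^{k+1}=\{1\}$, and $u(\cdot+s)u^{-1}\in B^{i+1}$ for $u\in B^i$. So $B^1\rtimes\oG$ has class at most $k$ and is normal in $B^0\rtimes\oG$. The latter group acts on $\oG\times L(\A)/L(\Q)$, with $\oG$ translating the first coordinate and $u\in B^0$ acting by $(s,x)\mapsto(s,u(s)x)$. The action of $\Gamma$ is given by a homomorphism $\wt\phi:\Gamma\to B^1\rtimes\oG$.

For a $\Q$-subgroup $H\le L$, let $B_H$ be the group of $H(\A)$-valued elements of $B^1$, and put
\[
G_H=(B_H\,N_H(\Q))\rtimes\oG,\qquad W_H=\oG\times H(\A)/H(\Q).
\]
The subgroup $G_H$ is closed in $B^1\rtimes\oG$, since $(N_H/H)(\Q)$ is discrete in $(N_H/H)(\A)$. It acts transitively on $W_H$ and preserves the product of the Haar measures.

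\begin{proof}[Proof of Proposition \ref{prop:orbit}]
Call a pair $(H,w)$ \emph{admissible} if $w\in B^0$, $w(0)=1$ and $w^{-1}\wt\phi(\Gamma)w\subset G_H$. The pair $(L,1)$ is admissible. Choose an admissible pair with $\dim H$ minimal. The conjugated action on $W_H$ has the form
\[
T^\gamma(s,x)=(s+\gamma,\ a_\gamma(s)\,r_\gamma xr_\gamma^{-1}),\qquad a_\gamma\in B_H,\quad r_\gamma\in N_H(\Q).
\]
It suffices to show that this action is ergodic. Indeed, it is then minimal by Lemma \ref{lem:translorder}, so $W=wW_H$, and $w=1$ if $\oG$ is trivial. Suppose then that it is not ergodic.

\smallskip
\emph{Step 1: an invariant function coming from a character.} We adapt an argument of Parry \cite{Par}. Take $\Q$-subgroups $H=H^0>H^1>\cdots>H^n=\{1\}$ with one-dimensional quotients and with $[N_H,H^i]\subset H^{i+1}$. Let $W^i$ be the quotient of $W_H$ by $H^i(\A)$. As $W^0=\oG$ is ergodic, there is $i$ such that $W^i$ is ergodic and $W^{i+1}$ is not.

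The system $W^{i+1}$ is an extension of $W^i$ by a compact group $Z\cong\A/\Q$ that commutes with $G_H$. Fourier decomposition along $Z$ gives a non-zero $\Gamma$-invariant function $f$ on $W^{i+1}$ that transforms under $Z$ by a non-trivial character. By ergodicity of $W^i$ we may assume that $|f|=1$.

We show by descending induction that $f$ is an eigenfunction of $H^j(\R)$ for every $j\le i$. This holds for $j=i$. Suppose that it holds for $H^{j+1}(\R)$, with eigenvalue $\kappa$, and let $h\in H^j(\R)$. The real component $v_\gamma\in N_H(\R)$ of $a_\gamma(s)r_\gamma$ does not depend on $s$, and $h$ commutes with the finite component. Therefore
\[
f\circ h\circ T^\gamma=f\circ T^\gamma\circ(v_\gamma^{-1}hv_\gamma)=\kappa(v_\gamma^{-1}hv_\gamma h^{-1})\,f\circ h,
\]
so $f\circ h$ is an eigenfunction of $\Gamma$. If $h$ is near $1$, then $f\circ h$ is not orthogonal to $f$, and hence is invariant. Then $(f\circ h)/f$ is an invariant function on $W^i$, so it is constant. Such $h$ generate $H^j(\R)$, which completes the induction.

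An eigenfunction of $H(\R)$ on $H(\A)/H(\Q)$ is a multiple of $e(\psi(\lambda(\log x)))$, where $\lambda$ is a rational linear form on the Lie algebra $\mk h$ that vanishes on $[\mk h,\mk h]$ and is determined by the eigenvalue. (To see this, average over small compact open subgroups of $H(\A_f)$, and note that $H(\R)$ is transitive on the resulting quotients.) Hence
\[
f(s,x)=c(s)\,e(\psi(\lambda(\log x)))
\]
with $c$ measurable and $|c|=1$. We have $\lambda\neq0$ because $f$ is not $Z$-invariant. Put $\ell_\gamma=\lambda(\log a_\gamma)$. The invariance of $f$ gives
\begin{equation}\label{eq:inv}
\lambda\circ\Ad(r_\gamma)=\lambda,\qquad c(s+\gamma)\,e(\psi(\ell_\gamma(s)))=c(s)\quad\text{for almost every }s.
\end{equation}

\smallskip
\emph{Step 2: a bounded primitive for $\ell_\gamma$.} Let $j\geq1$ be largest such that $\lambda$ is non-zero on $\mk h\cap\mk l_j$. Extending $\lambda$ to a linear form on $\mk l$ that vanishes on $\mk l_{j+1}$, we see that $\ell_\gamma\in R_{j-1}$. By \eqref{eq:inv}, the map $\lambda\circ\log$ carries our action to the action $(s,z)\mapsto(s+\gamma,z+\ell_\gamma(s))$ on $\oG\times\A/\Q$. So the map $\beta:\Gamma\to\A/\Q$, $\beta(\gamma)=\ell_\gamma(0)+\Q$, satisfies
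\begin{equation}\label{eq:beta}
\beta(0)=0,\qquad\beta(t+\gamma)-\beta(t)=\ell_\gamma(t)+\Q.
\end{equation}
In particular $\beta$ is polynomial of degree at most $j$.

We claim that $\psi\circ\beta$ is periodic. Choose $m$ such that $\|c(\cdot+\gamma)-c\|_2<2^{-j}$ for all $\gamma\in m\Gamma$. For these $\gamma$ we have $\|e(\psi\circ\ell_\gamma)-1\|_2<2^{-j}$. This forces $\psi\circ\ell_\gamma$ to be constant, by the usual separation argument (cf.\ \cite{BTZ}). Otherwise some derivative $q$ of it, of order less than $j$, would be affine and non-constant, so that $\|e(q)-1\|_2=\sqrt2$, whereas each derivative at most doubles this norm.

These constants define a homomorphism $m\Gamma\to\T$ whose values $x$ satisfy $|e(x)-1|<1/2$, so they vanish. Thus $\psi\circ\beta$ is $m\Gamma$-periodic.

A periodic polynomial into a torsion-free group is constant, so the finitely many values of $\psi\circ\beta$ lie in $\Q/\Z$. Hence, for some $m'\geq1$, the map $m'\beta$ takes values in $\wh\Z$, which embeds in $\A/\Q$. Dividing this $\wh\Z$-valued polynomial by $m'$ in $\A_f$ gives $b\in R_j$ with $b(0)=0$. As $\A/\Q$ is torsion-free, $b+\Q=\beta$ on $\Gamma$.

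\smallskip
\emph{Step 3: lowering the dimension.} Choose a rational $\xi\in\mk h\cap\mk l_j$ with $\lambda(\xi)=1$, and put $w'=w\exp(b\xi)\in B^0$. Conjugating by $w'$ instead of $w$ replaces $a_\gamma$ by
\[
a'_\gamma(s)=\exp(-b(s+\gamma)\xi)\,a_\gamma(s)\,\exp(b(s)\Ad(r_\gamma)\xi).
\]
This map lies in $B_H$, by the normality of $B^1\rtimes\oG$. By \eqref{eq:inv} and \eqref{eq:beta}, the function $\lambda(\log a'_\gamma(s))=\ell_\gamma(s)-b(s+\gamma)+b(s)$ is rational for $s\in\Gamma$. Its real component is constant, so it equals a constant $q_\gamma\in\Q$.

The subgroup $H'=\exp(\mk h\cap\ker\lambda)$ is normalized by $H$ and by each $r_\gamma$. Therefore
\[
a'_\gamma r_\gamma=\big(a'_\gamma\exp(-q_\gamma\xi)\big)\big(\exp(q_\gamma\xi)r_\gamma\big)\in B_{H'}N_{H'}(\Q).
\]
So $(H',w')$ is admissible, contradicting the minimality of $\dim H$.
\end{proof}

\section{Proof of the structure theorem}\label{sec:pos}

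\begin{proof}[Proof of Theorem \ref{thm:pos}]
Let $\Gamma\le\Q^d$ have rank $d$, and let $X$ be an ergodic $\Gamma$-system of order $k$. By Theorem \ref{thm:known} we may take $X$ to be minimal and uniquely ergodic, and a $k$-step compact nilspace with cube sets $Q^m(X)$. Write $X=\varprojlim\nss^{(n)}$ as in (N1), with limit maps $\theta_n$. Fix $x_0\in X$ and put $f_n(\gamma)=\theta_n(T^\gamma x_0)$. By minimality the cubes along the orbit of $x_0$ are dense in $Q^m(X)$, so $f_n$ has dense cubes.

(i) Let $\Gamma_n$ be the finite-index subgroup given by Proposition \ref{prop:quasi} for $f_n$. For each representative $t$ of $\Gamma/\Gamma_n$, apply Corollary \ref{cor:linear} to the morphism $f_n(t+\cdot)$ on $\Gamma_n$, obtaining $L_{n,t}$, $\phi_{n,t}$ and $\Psi_{n,t}$. Let $W_n$ be the orbit closure in Proposition \ref{prop:orbit} for the product of the homomorphisms $\phi_{i,t}$ with $i\le n$. The $W_n$ form an inverse system of ergodic locally compact $k$-step translational systems.

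Define $\Theta_n:W_n\to\nss^{(n)}$ by
\[
\Theta_n\big(s,(w_{i,t'})_{i,t'}\big)=\Psi_{n,t}\big(\phi_{n,t}(-t)\,w_{n,t}\big),
\]
where $t$ represents the image of $s$ in $\Gamma/\Gamma_n$. This map is continuous and sends $T^\gamma(0,o)$ to $f_n(\gamma)$. So the maps $\Theta_n$ define a continuous map on $\varprojlim W_n$ that sends the orbit of the base point equivariantly to the orbit of $x_0$. It is a factor map onto $X$, and it preserves the measures by unique ergodicity.

(ii) Let $\Gamma=\Q^d$. This group has no proper subgroup of finite index, so each $\nss^{(n)}$ is toral. Let $X_n$ be the image of $X$ under $x\mapsto(\theta_n(T^tx))_{t\in\Q^d}$, with the shift action. Then $X=\varprojlim X_n$, and $X_n$ is the orbit closure of $f_n$.

Fix $n$, and take $g$ and $\phi$ as in \eqref{eq:phi} for $f_n$. By Proposition \ref{prop:orbit}, the orbit closure $W=H(\A)o$ is an ergodic $k$-step adelic nilsystem $G/\Lambda$, with $G=H(\A)N_H(\Q)$ and $\Lambda=N_H(\Q)$. The map $w\mapsto E(gw)$ is a factor map from $W$ onto $X_n$.

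The profinite group $g^{-1}K_0g\le L(\A)$ commutes with $\phi(\Q^d)$, because constants commute with shifts. Let $K$ be the stabilizer of $W$ in this group. If $E(gw)=E(gw')$ with $w,w'\in W$, then Lemma \ref{lem:E} gives $w'=\kappa w$ for some $\kappa\in g^{-1}K_0g$. The minimal sets $\kappa W$ and $W$ meet, so $\kappa\in K$. Hence $X_n\cong K\backslash W$.

It remains to check that $K\subset G$. If $\kappa\in K$, then $\kappa o\in W$, so $\kappa=hr$ with $h\in H(\A)$ and $r\in L(\Q)$. Then $rW=W$. Thus the connected group $rH(\R)r^{-1}$ lies in $H(\A)L(\Q)$, which is a countable union of closed cosets of $H(\A)$. By Baire's theorem it lies in $H(\A)$. So $r\in N_H(\Q)$ and $\kappa\in G$.

Conversely, a $k$-step adelic nilsystem is a subsystem of $L(\A)/L(\Q)$, which has topological order $k$ by Lemma \ref{lem:translorder}(ii). If it is ergodic, then it is of order $k$ by Theorem \ref{thm:known}(ii). Factors and inverse limits of ergodic systems of order $k$ are again of order $k$ (see \cite[Appendix A]{JST2}).
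\end{proof}

\section{A family of systems of order 3}\label{sec:examples}

\noindent Let $V$ be a $\Q$-vector space with basis $e_0,e_1,e_2,\ldots$, and let $\tau:V\to\Q$ be the coefficient of $e_0$. We identify $\Q$ with $\Q e_0$. Let $A$ be either $V$, or a group with $\Z\le A\le\Q$ and $A/\Z$ infinite. In both cases $A\cap\Q$ is dense in $\R$.

Let $\mc P$ be the compact group of polynomial maps $A\to\T$ of degree at most $2$, with the topology of pointwise convergence. The reductions modulo $1$ of real-valued polynomials of degree at most $2$ are dense in $\mc P$, because Taylor coefficients on a finitely generated subgroup can be lifted to $\R$. In particular $\mc P$ is connected.

Given a homomorphism $\theta:\mathrm{Sym}^3V\to\T$, put $P_\theta(t)=\theta(t^3)$ and $\Omega=P_\theta+\mc P$. The shifts $\sigma^tP=P(\cdot+t)$, $t\in A$, preserve $\Omega$. Let $A$ act on $\R\times\Omega$ by
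\[
t\cdot(x,P)=(x+\tau(t),\sigma^tP),\qquad\text{and put}\qquad X=(\R\times\Omega)/\Z.
\]
This is a compact metric space with an action of $A/\Z$. We write $[x,P]$ for its points, and define $\alpha:X\to\T$ by $\alpha[x,P]=x+\Z$. For $A=\Z[1/p]$, the system models the function $t\mapsto\theta(\{t\}^3)$ on the Pr\"ufer group, where $\{t\}$ is the fractional part.

\begin{lemma}\label{lem:X}
The system $X$ has topological order $3$, and it is minimal for almost every $\theta$.
\end{lemma}

\begin{proof}
Suppose that $(z,\ldots,z,z')\in Q^4(X)$, with $z=[x,P]$. Approximate this point by the images of cubes $((\omega\cdot\mathbf t_n)\cdot(x_n,P_n))_\omega$, with $\mathbf t_n\in A^4$ and $(x_n,P_n)\to(x,P)$. Applying $\alpha$ shows that $\tau(\mathbf t_n)\to0$ modulo $\Z^4$, so we may choose the representatives so that $\tau(\mathbf t_n)\to0$. Then $\sigma^{\omega\cdot\mathbf t_n}P_n\to P$ for $\omega\neq1^4$. Since $P_n$ is cubic, $\sum_\omega(-1)^{|\omega|}\sigma^{\omega\cdot\mathbf t_n}P_n=0$. So the same convergence holds for $\omega=1^4$, and $z'=z$.

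By distality, it now suffices to show that the orbit of $(0,P_\theta)$ is dense in $\R\times\Omega$. Let $\xi(q)=\sum_in_iq(t_i)$ be a non-trivial character of $\mc P$. It is non-trivial on some real polynomial, so one of the moments $\sum_in_it_i^j\in\mathrm{Sym}^jV$, $j\le2$, is non-zero. As the symmetric algebra is a domain, the polynomial
\[
\rho(u)=\sum_in_i\big((ue_0+t_i)^3-t_i^3\big)
\]
in $u\in\Q$ is non-constant, and so it is at most 3-to-1. For $u\in A\cap\Q$ we have $\xi(\sigma^uP_\theta-P_\theta)=\theta(\rho(u))$.

Given an open interval $I$ with rational endpoints, choose sets $S_n\subset A\cap\Q\cap I$ of size $2^n$. By orthogonality of characters,
\[
\int\big|\mathbb E_{u\in S_n}e(\theta(\rho(u)))\big|^2\,d\theta\le3\cdot2^{-n}.
\]
So for almost every $\theta$ these averages tend to $0$, for all $\xi$ and $I$. By Weyl's criterion, the set $\{\sigma^uP_\theta:u\in A\cap\Q\cap I\}$ is then dense in $\Omega$ for every $I$.
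\end{proof}

\noindent Fix such a $\theta$, and let $\Gamma$ act on $X$ through a surjective homomorphism $\chi:\Gamma\to A/\Z$. By Theorem \ref{thm:known}(ii), this makes $X$ an ergodic $\Gamma$-system of order $3$.

For a continuous factor map $\pi:Y\to X$, put
\[
\wt Y=\{(y,x)\in Y\times\R:\alpha(\pi y)=x+\Z\}.
\]
The equation $\pi y=[x,P(y,x)]$ defines a continuous map $P:\wt Y\to\Omega$. Whenever $\chi(\gamma)=t+\Z$, we have
\begin{equation}\label{eq:equiv}
P(T^\gamma y,x+\tau(t))=\sigma^tP(y,x),\qquad\text{and in particular}\qquad P(y,x+1)=\sigma^1P(y,x).
\end{equation}

The next lemma removes inverse limits from the problem.

\begin{lemma}\label{lem:stage}
Let $Y=\varprojlim Y_n$ be an inverse limit of minimal $\Gamma$-systems. Then every continuous factor map $\pi:Y\to X$ factors through some $Y_n$.
\end{lemma}

\begin{proof}
Let $\mc R_n$ be the set of pairs of points of $Y$ with the same image in $Y_n$. These closed invariant equivalence relations decrease to the diagonal. Call a continuous invariant map $c:\mc R_n\to\T$ \emph{additive} if $c(y,y'')=c(y,y')+c(y',y'')$. Each non-empty level set of such a map is closed and invariant, so it projects onto $Y$ by minimality. Hence the set of values of $c$ is closed under addition. It follows that an additive map with $\|c\|<1/4$ everywhere is zero.

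For large $n$ this applies to $\alpha(\pi y')-\alpha(\pi y)$. So for $(y,y')\in\mc R_n$ and $(y,x)\in\wt Y$ we can define $q=P(y',x)-P(y,x)\in\mc P$. By uniform continuity, we may fix $n$ so large that $\|q(0)\|<1/20$ whenever $x\in[-2,3]$. By \eqref{eq:equiv} and the surjectivity of $\chi$,
\[
\|q(t)\|<1/20\qquad\text{whenever }x\in[0,1],\ t\in A,\ |\tau(t)|\le2.
\]

Let $a,b\in A$ satisfy $|\tau(a)|,|\tau(b)|\le1$. The constant $\partial_a\partial_bq$ is unchanged when $q$ is shifted. So it does not depend on $x$, and it defines an additive map on $\mc R_n$ of norm less than $1/5$. It is therefore zero. Such elements $a$ generate $A$, so $q$ always has degree at most $1$.

The same argument now applies to the constants $\partial_aq$, and then to the constant $q$. Thus $q=0$, that is, $\pi y=\pi y'$ for all $(y,y')\in\mc R_n$.
\end{proof}

\section{Proof of the non-representation theorem}\label{sec:neg}

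\noindent Suppose that $X$ is a measurable factor of an inverse limit of ergodic translational systems $Y_n$. By Lemma \ref{lem:translorder}, each $Y_n$ is minimal and of finite topological order. By Lemma \ref{lem:basic}(ii), we may take the connecting maps and the factor map to be continuous. Lemma \ref{lem:stage} then gives, for some $n$, a continuous factor map
\begin{equation}\label{eq:pi}
\pi:Y=Y_n=G/\Lambda\to X,
\end{equation}
and this map is open by distality. If $X$ is isomorphic to the inverse limit, then $\pi$ has a measurable inverse, so it is a homeomorphism by Lemma \ref{lem:basic}(ii).

We shall contradict \eqref{eq:pi} by means of two lemmas. For the first, assume that $A\le\Q$, and let $U=\{q\in\mc P:q|_\Z=0\}$. This group measures the ambiguity in extending a quadratic map from $\Z$ to $A$.

For $t\in A$, Lagrange interpolation gives an integer $N_t\geq1$ such that $N_t\,q(t)$ is a fixed integer combination of $q(0),q(1),q(2)$. This identity holds for real polynomials, hence for all $q\in\mc P$. Therefore
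\begin{equation}\label{eq:finite}
q(t)\in\tfrac1{N_t}\Z/\Z\qquad\text{for all }q\in U.
\end{equation}
For each integer $c$, the map $q_c(t)=ct^2+\Z$ lies in $U$.

\begin{lemma}\label{lem:monodromy}
Let $A\le\Q$ and let $\pi$ be as in \eqref{eq:pi}. Then there are a continuous map $u:\wt Y\to U$, a point $(y_0,0)\in\wt Y$ and an integer $c\geq1$ such that
\[
u(y,x+1)=\sigma^1u(y,x)\quad\text{for all }(y,x)\in\wt Y,\qquad u(y_0,0)=q_c.
\]
\end{lemma}

\begin{proof}
Let $\mc N$ be the set of $q\in\mc P$ with $\|q(j)\|<1/20$ for $j=0,1,2$. For $q\in\mc N$, let $r_q$ be the real quadratic whose values at $0,1,2$ are the representatives in $(-\frac1{20},\frac1{20})$ of the values of $q$. Then $\nu(q)=q-r_q$ defines a continuous map $\mc N\to U$ that is the identity on $U$. We have $|r_q(3)|=|r_q(0)-3r_q(1)+3r_q(2)|<1/2$. So if $\sigma^1q$ also lies in $\mc N$, then $r_{\sigma^1q}=\sigma^1r_q$, and hence $\nu(\sigma^1q)=\sigma^1\nu(q)$.

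For $g\in G$ near $1$, write $\alpha(\pi(gy))=\alpha(\pi y)+h_g(y)$, where $h_g:Y\to\R$ is continuous and uniformly small. Put
\[
d_g(y,x)=P(gy,x+h_g(y))-P(y,x)\in\mc P.
\]
By \eqref{eq:equiv} we have $d_g(y,x+1)=\sigma^1d_g(y,x)$. If $g$ is close enough to $1$, then $d_g(y,x)\in\mc N$ whenever $x\in[0,1]$. On this part of $\wt Y$ put $u_g=\nu\circ d_g$. Then $u_g(y,1)=\sigma^1u_g(y,0)$, so $u_g$ extends to a continuous map on $\wt Y$ satisfying the first identity.

Choose $y_0$ with $\pi y_0=[0,P_\theta]$. We have $q_{m!}\to0$ in $\mc P$ as $m\to\infty$. Since $\pi$ is open, \eqref{eq:micro} gives $g_m\to1$ with $\pi(g_my_0)=[0,P_\theta+q_{m!}]$. Take $u=u_{g_m}$ and $c=m!$ for a large $m$.
\end{proof}

\noindent The second lemma is a consequence of local compactness.

\begin{lemma}\label{lem:LC}
Let $Y=G/\Lambda$ be compact, with $G$ a locally compact nilpotent Polish group. Then there is an integer $D$ with the following property. For every continuous map $f$ from $Y$ to a closed smooth manifold $M$, there is a non-empty clopen set $Y'\subset Y$ on which $f$ is homotopic to a composition $Y'\to N\to M$, where $N$ is a connected nilmanifold and the quotient of $\pi_1(N)$ by its centre has Hirsch length at most $D$.
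\end{lemma}

\begin{proof}
By the Gleason--Yamabe theorem \cite{MZ}, $G$ has an open subgroup $G'$ with compact normal subgroups $K_1\supset K_2\supset\cdots$ shrinking to $\{1\}$, such that each $G'/K_j$ is a Lie group. Put $D=\dim G'/K_1$. The orbit $Y''=G'\Lambda/\Lambda$ is clopen.

Embed $M$ in a Euclidean space, average $f|_{Y''}$ over $K_j$ for a large $j$, and retract to $M$. This gives a $K_j$-invariant map homotopic to $f|_{Y''}$. Let $N$ be a component of the compact manifold $K_j\backslash Y''$, and let $Y'$ be its preimage.

The identity component of $G'/K_j$ acts transitively on $N$. It contains the identity component of $K_1/K_j$ with codimension $D$, and this compact connected subgroup is central by nilpotency. So $N=B/C$, where $B$ is a connected and simply connected nilpotent Lie group whose centre has codimension at most $D$. By Mal'cev's theory \cite[Ch.~II]{Rag}, the identity component of $C$ is normal in $B$. Factoring it out, we may assume that $C\cong\pi_1(N)$ is a lattice. Then $C$ meets the centre of $B$ in a lattice, which gives the bound.
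\end{proof}

\noindent We shall use the fact that an abelian $p$-group of unbounded exponent contains either a Pr\"ufer group or a direct sum of cyclic groups of unbounded orders. We also use that homomorphisms into a divisible group extend from any subgroup. For both facts see \cite{Fu}.

\begin{proof}[Proof of Theorem \ref{thm:neg}]
In each case we choose $A$ and $\chi$, and derive a contradiction from \eqref{eq:pi}.

\smallskip
(i) We first find a homomorphism $\chi:\Gamma\to\Q/\Z$ with infinite image. If $\Gamma$ has infinite rank, extend a surjection defined on a subgroup $\Z^\omega$. Otherwise $\Gamma/F$ is a torsion group for some finitely generated $F$, and it has unbounded exponent by hypothesis. So $\Gamma/F$ contains a Pr\"ufer group or a direct sum of finite cyclic groups of unbounded orders. Either one maps to $\Q/\Z$ with infinite image, and we extend this map. Define $A$ by $\chi(\Gamma)=A/\Z$.

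If $X$ is an inverse limit of translational systems, then $\pi$ is a homeomorphism, so $\wt Y\cong\R\times\Omega$ is connected. By \eqref{eq:finite}, the map $u$ of Lemma \ref{lem:monodromy} is constant. Hence $\sigma^1q_c=q_c$, which means that $2ct\in\Z$ for all $t\in A$. This is impossible, as $A/\Z$ is infinite.

\smallskip
(ii) Let $A=V$. The countable divisible group $V/\Z$ is a quotient of $\Z^\omega\le\Gamma$, and hence of $\Gamma$. Suppose that $G$ in \eqref{eq:pi} is locally compact. Let $D$ be given by Lemma \ref{lem:LC}, and fix $m>D$.

For $P\in\Omega$ define $b(P),z(P)\in\T^m$ by $z_i(P)=\partial_{e_i}P(0)$ and $b_i(P)=\partial_{e_0}\partial_{e_i}P(0)$, for $1\le i\le m$. The shift $\sigma^1$ sends $(b,z)$ to $(b+v,z+b)$, where $v\in\R^m$ is a fixed lift of the constant $(\partial_{e_0}^2\partial_{e_i}P_\theta)_i$. So $[x,P]\mapsto[x,b(P),z(P)]$ maps $X$ continuously to the manifold
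\[
M=(\R\times\T^m\times\T^m)\big/\big((x,b,z)\sim(x+1,b+v,z+b)\big).
\]
Let $f:Y\to M$ be the composition of this map with $\pi$. Define $\eta:M\to\T^{m+1}$ by $\eta[x,b,z]=(x,b-xv)$.

The fundamental group of the mapping torus $M$ is $\Z^{2m}\rtimes\Z$. Its elements can be written as $(a,b,z)\in\Z\times\Z^m\times\Z^m$ in such a way that $\eta_*(a,b,z)=(a,b)$, and $(a,b,z)$ commutes with $(a',b',z')$ if and only if $ab'=a'b$.

The map $\eta\circ f$ is surjective, as we see by adding to $P$ the polynomials $\sum_it_ie_i\mapsto\sum_{i=1}^m\beta_it_0t_i$ with $\beta_i\in\R$. Since third derivatives are constant on $\Omega$, it carries the action on $Y$ to an action by rotations. So it is a factor map of minimal distal systems, and is open.

Apply Lemma \ref{lem:LC} to $f$, and let $\rho:\pi_1(N)\to\pi_1(M)$ be the induced homomorphism. We claim that the image of $\eta_*\rho$ has finite index in $\Z^{m+1}$. Otherwise there is a non-trivial character $\xi$ of $\T^{m+1}$ such that $\xi\circ\eta\circ f$ is null-homotopic on $Y'$. This map then lifts to a continuous open map from the non-empty compact set $Y'$ to $\R$, which is absurd.

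If $\delta$ is central in $\pi_1(N)$ and $\eta_*\rho(\delta)=(a,b)$, then $ab'=a'b$ for all $(a',b')$ in a finite-index subgroup of $\Z^{m+1}$. This forces $(a,b)=0$. So the quotient of $\pi_1(N)$ by its centre maps onto a free abelian group of rank $m+1>D$, contradicting Lemma \ref{lem:LC}.

\smallskip
(iii) Let $A=\Z[1/p]$. Choose in $\Gamma$ a Pr\"ufer $p$-group or a direct sum of cyclic $p$-groups of unbounded orders. Embed the Pr\"ufer group, or each cyclic summand, in $A/\Z$, and extend to $\chi:\Gamma\to A/\Z$. Then for every $a\geq0$ there is $\gamma_a\in\Gamma$ with
\[
p^a\gamma_a=0,\qquad\chi(\gamma_a)=p^{-a}+\Z.
\]

Let $u$, $y_0$ and $c$ be given by Lemma \ref{lem:monodromy}, and choose $t\in A$ with $2ct\notin\Z$. By \eqref{eq:finite}, the continuous function $\lambda(y,x)=u(y,x)(t)$ takes values in $\frac1{N_t}\Z/\Z$. For $n\in\Z$ we have $\lambda(y,x+n)=u(y,x)(t+n)$. This is polynomial of degree at most $2$ in $n$, so it has period $2N_t$. Hence $\lambda$ descends to the compact space $\wt Y/2N_t\Z\subset Y\times(\R/2N_t\Z)$.

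The group $\wt\Gamma=\{(\gamma,s)\in\Gamma\times A:\chi(\gamma)=s+\Z\}$ acts on this space by $(y,x)\mapsto(T^\gamma y,x+s)$. This is a subsystem of the product of $Y$ with a rotation, so it has finite topological order. By Lemma \ref{lem:basic}(iii), there is $M\geq1$ such that $\lambda$ is invariant under $M\wt\Gamma$.

Write $M=p^ab$ with $p\nmid b$. Since $M(\gamma_a,p^{-a})=(0,b)$, we obtain
\[
0=\lambda(y_0,b)-\lambda(y_0,0)=q_c(t+b)-q_c(t)=2cbt+\Z.
\]
But $2ct+\Z$ is a non-zero element of the $p$-group $A/\Z$, and $p\nmid b$. This contradiction completes the proof.
\end{proof}

\end{document}
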